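\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=27truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sps}{\mathfrak{s}}
\newcommand{\spt}{\mathfrak{t}}

\title{Vanishing and the minimal dimension of grid homology for spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the hat version of grid homology of a transverse spatial graph is trivial if and only if some 2-sphere meets the graph and is crossed by the edges in one direction only.
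This completes Kubota's vanishing theorem for sinks, sources, and cut edges.
When the homology is nontrivial and the graph has $V$ vertices, we show that its dimension is at least $2^{V-1}$, and at least $2^V$ unless every edge lies on a directed cycle.
Both bounds are sharp.
They come from a lower bound for the sutured Floer homology of an arbitrary balanced sutured manifold.
\end{abstract}
\maketitle

\section{Introduction}
Grid homology \cite{MOS,MOST} computes knot and link Floer homology by counting rectangles on a torus.
Harvey and O'Donnol \cite{HO} generalized it to transverse spatial graphs without sinks or sources, and they identified its hat version with the sutured Floer homology of the graph exterior.
Bao \cite{Bao} independently studied the same theory for embedded bipartite graphs.

Unlike the homology of a link, the homology of a graph can be zero.
Kubota \cite{Ku} defined the hat version $\HF$ for all transverse spatial graphs and proved combinatorially that it vanishes in the presence of a sink, a source, or a cut edge \cite[Theorem 1.4]{Ku}.
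He used this to obtain K\"unneth formulas, and he observed that the corresponding sutured manifolds are not taut.

In the other direction, suppose that every edge lies on a directed cycle, or equivalently that the graph has a positive balanced coloring.
For connected graphs of this kind, the spanning tree formula of Bao and Wu \cite{BW} shows that the Alexander polynomial is nonzero.
Moreover, allowing rectangles to cross the $X$-markings gives a filtered complex, just as for links.
The resulting spectral sequence shows that $\dim\HF\geq 2^{V-1}$, where $V$ is the number of vertices.
For other graphs this argument is not available, and Kubota's theorem shows that its conclusion can fail.

In this paper, we determine exactly when $\HF$ vanishes.
We then show that the dimension never lies strictly between $0$ and $2^{V-1}$, and that the graphs to which the spectral sequence does not apply satisfy a stronger bound.

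\subsection{One-way spheres}
Recall that a \textbf{transverse spatial graph} $f$ is a directed graph embedded in $S^3$, together with a small disk at each vertex separating the incoming edges from the outgoing ones.
A \textbf{balanced coloring} $\omega$ assigns integers to the edges so that the incoming and outgoing sums agree at each vertex.
The pair $(f,\omega)$ is an \textbf{MOY graph}.

\begin{dfn}
An embedded 2-sphere $\Sigma\subset S^3$ is a \textbf{one-way sphere} for $f$ if it misses the vertices, meets the edges transversely in at least one point, and all these intersection points have the same sign.
\end{dfn}

A small sphere around a sink or a source is a one-way sphere.
(We do not count an isolated vertex as a sink or a source.)
A cut edge in the sense of \cite{Ku} is the same as an edge meeting a one-way sphere that has exactly one intersection point with $f$.

\subsection{Main results}
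All Floer homology groups have coefficients in $\F=\mathbb{Z}/2\mathbb{Z}$.

\begin{thm}
\label{thm:main}
Let $(f,\omega)$ be an MOY graph with $V$ vertices.
\begin{enumerate}
\item If $f$ has a one-way sphere, then $\HF(f,\omega)=0$.
\item If $f$ has no one-way sphere, then $\dim\HF(f,\omega)\geq 2^{V-1}$.
\item If $f$ has no one-way sphere and some edge of $f$ lies on no directed cycle, then $\dim\HF(f,\omega)\geq 2^{V}$.
\end{enumerate}
In particular, $\HF(f,\omega)=0$ if and only if $f$ has a one-way sphere.
\end{thm}

The bound in (2) is attained for every $V\geq1$, and the bound in (3) for every $V\geq2$ (Example \ref{ex:sharp}).
Part (1) contains Kubota's theorem, and our proof of it is combinatorial.
Our proofs of (2) and (3) are not.
The nonvanishing follows from Juh\'asz's theorem \cite{J2} once we show that one-way spheres are the only obstruction to tautness of the exterior of a non-split graph.
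The dimension bounds take more work.
They are obtained together with the following result.

\begin{thm}
\label{thm:sutured}
Let $(M,\gamma)$ be a connected balanced sutured manifold such that $SFH(M,\gamma)\neq0$.
If $R_+(\gamma)$ has $p$ planar components, then
\[
\dim SFH(M,\gamma)\geq 2^{p-1}.
\]
If $R_+(\gamma)$ also has a nonplanar component, then $\dim SFH(M,\gamma)\geq 2^{p}$.
\end{thm}

For the exterior of a $p$-component link in $S^3$, this is the familiar bound on link Floer homology, whose extremal and next-to-extremal cases were studied by Ni \cite{Ni} and Kim \cite{Kim}.
For general sutured manifolds, the closest earlier result is Juh\'asz's inequality $\dim SFH\geq b_1(\partial M)/2+1$, valid when $(M,\gamma)$ is taut, reduced and horizontally prime and $H_2(M)=0$ \cite{J3}.
We borrow from \cite{J3} the idea of inducting on the dimension through faces of the sutured Floer polytope.
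The way we produce exponentially many disjoint faces is related to Kim's count of vertices of the link Floer polytope, and to the rank bound of Boocher and DeVries \cite{BD} for multigraded differential modules.

\subsection{Outline of the paper}
Section 2 collects the results that we quote.
Section 3 proves Theorem \ref{thm:main} (1).
Section 4 studies several operations on sutured manifolds, and Section 5 uses them to prove Theorem \ref{thm:sutured}.
Section 6 completes the proof of Theorem \ref{thm:main}.
Section 7 contains applications and examples.

\section{Grid homology and sutured Floer homology}

\subsection{Grid homology}
We follow the conventions of \cite[Section 2]{Ku}.
An $n\times n$ graph grid diagram $g$ has one $O$-marking in each row and each column, and some $X$-markings.
Exactly $V$ of the $O$-markings are starred, and these are the vertices.
The edges run horizontally from $O$ to $X$ and vertically from $X$ to $O$.
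A \textbf{state} consists of $n$ lattice points of the torus, one on each horizontal circle and one on each vertical circle.
The complex $\widetilde{CF}(g)$ is spanned by the states.
Its differential counts the empty rectangles containing no marking, where the initial state occupies the southwest and northeast corners.
The coloring affects only the Alexander grading, so we drop it from the notation.
By \cite[Proposition 2.8 and Theorem 1.9]{Ku},
\begin{align}
\dim\widetilde{HF}(g)&=2^{n-V}\dim\HF(f),\label{eq:tilde}\\
\dim\HF(f_1\sqcup f_2)&=2\dim\HF(f_1)\dim\HF(f_2),\label{eq:split}
\end{align}
where $\sqcup$ denotes the split union.

Let $E(f)$ be the exterior of $f$.
It has a sutured structure $\gamma(f)$ whose sutures are a meridian of each edge and the boundary of the disk at each vertex.
Each vertex contributes one planar component to $R_+$ and one to $R_-$.
One of them surrounds the incoming edges and the other the outgoing edges.
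If $f$ has no sink, source, or isolated vertex, then \cite[Theorem 6.6]{HO} gives
\begin{equation}
\label{eq:HO}
\dim\HF(f)=\dim SFH(E(f),\gamma(f)).
\end{equation}

\subsection{Sutured manifolds}
Our terminology is that of \cite{G1,J2,J3}.
A sutured manifold $(M,\gamma)$ is \textbf{balanced} if it has no closed component, every component of $\partial M$ contains a suture, and $\chi(R_+)=\chi(R_-)$ on every component of $M$.
It is \textbf{taut} if $M$ is irreducible and $R_\pm$ are incompressible and minimize the Thurston norm $x$ in $H_2(M,\gamma)$.
A decomposition is called taut if its result is taut.
We write
\[
d(M,\gamma)=\dim SFH(M,\gamma),
\]
and we omit $\gamma$ when it is understood.
This number is multiplicative under disjoint union.
The \textbf{support} of $(M,\gamma)$ is the set of $\sps\in\mathrm{Spin}^c(M,\gamma)$ with $SFH(M,\gamma,\sps)\neq0$.

A decomposing surface $S$ is \textbf{groomed} if, for each component $F$ of $R(\gamma)$, one of the following holds.
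\begin{itemize}
\item $S\cap F$ consists of parallel, coherently oriented, nonseparating closed curves.
\item $S\cap F$ consists of arcs, and each component of $\partial F$ meets $\partial S$ always with the same sign.
\end{itemize}
A groomed surface that crosses no suture is well groomed in the sense of \cite{J3}.
A surface is \textbf{open} if it has no closed component.

\begin{thm}[Juh\'asz]
\label{thm:J}
Let $(M,\gamma)$ be balanced.
\begin{enumerate}[(a)]
\item If $M$ is irreducible, then $d(M)>0$ if and only if $(M,\gamma)$ is taut \cite[Proposition 9.18]{J1}, \cite[Theorem 1.4]{J2}.
\item Decomposing along a product disk preserves $d$ \cite[Lemma 9.13]{J1}.
\item If $M_1,M_2$ are balanced and $Y$ is closed, then $d(M_1\#M_2)=2d(M_1)d(M_2)$ and $d(M_1\#Y)=d(M_1)\dim\HF(Y)$ \cite[Proposition 9.15]{J1}.
\item Let $(M,\gamma)\rightsquigarrow(M',\gamma')$ be a taut decomposition along an open groomed surface $S$.
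Then $(M',\gamma')$ is balanced, and
\[
SFH(M',\gamma')\cong\bigoplus_{\sps\in O_S}SFH(M,\gamma,\sps),
\]
where $O_S$ is the set of outer $\mathrm{Spin}^c$ structures \cite[Theorem 1.3]{J2}.
If $\sps\in O_S$ and $\spt$ lies in the support, then $\langle\spt-\sps,[S]\rangle\geq0$ \cite[Lemma 3.10]{J2}, \cite[Theorem 4.1]{J3}.
\end{enumerate}
\end{thm}

\begin{rem}
\label{rem:J}
The last assertion of (d) is the adjunction inequality.
It is stated in \cite{J3} for strongly balanced manifolds.
The balanced case follows by isotoping $S$ as in \cite[Lemma 4.5]{J2} and attaching product one-handles away from $\partial S$ as in \cite[Remark 3.6]{J2}.

Concerning (c), if $M_1\#M_2$ is balanced but $\chi(R_+)\neq\chi(R_-)$ on $M_1$, then $d(M_1\#M_2)=0$.
Indeed, the connected sum diagram has no generator, since the side belonging to $M_1$ has different numbers of $\alpha$- and $\beta$-curves.
\end{rem}

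Call a product disk \textbf{essential} if its boundary bounds no disk in $\partial M$.
Every sequence of decompositions along essential product disks is finite, since each one lowers the sum of the squares of the genera of the boundary components.

\begin{thm}[Gabai]
\label{thm:G}
Let $(M,\gamma)$ be connected, balanced, and taut.
\begin{enumerate}[(a)]
\item Every nonzero class in $H_2(M,\partial M)$ is represented by a groomed surface giving a taut decomposition \cite[Lemma 0.7]{G2}.
Any union of components of such a surface also gives a taut decomposition \cite[Lemma 3.5]{G1}.
\item There is a complexity of connected taut sutured manifolds, with values in a well-ordered set, that has the following two properties.
A decomposition along a product disk is taut, and no component of the result has larger complexity.
If $(M,\gamma)$ has no essential product disk, then a taut decomposition along a connected well groomed surface $S$ with $0\neq[\partial S]\in H_1(\partial M)$ strictly lowers the complexity.
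\end{enumerate}
\end{thm}

Part (b) is \cite[Lemma 3.12 and Section 4]{G1}.
See also \cite[Remark 4.13 (b) and Theorem 4.17]{Sch} and \cite[Theorem 3.5]{FK}.

\section{The proof of Theorem \ref{thm:main} (1)}
We will find a grid diagram with a large empty block and filter its complex so that only the rectangles inside this block remain.

\begin{lem}
\label{lem:block}
If $f$ has a one-way sphere, then it has an $n\times n$ graph grid diagram $g$ with the following properties, for some $0<k<n$.
\begin{enumerate}[(i)]
\item The lower left block $Q$, formed by the first $k$ columns and the bottom $n-k$ rows, contains no marking.
\item The upper right block, formed by the other columns and the other rows, contains an $X$-marking.
\end{enumerate}
\end{lem}
\begin{proof}
The sphere separates $S^3$ into two balls, and the edges that meet it pass from the first ball to the second.
So each edge crosses it at most once, and each ball contains a vertex.
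After an isotopy, $f$ has a diagram made of a tangle in an upper left square, a tangle in a lower right square, and at least one connecting arc.
The connecting arcs are disjoint.
Each leaves the first square to the right, turns once, and enters the second square from above.

The procedure of \cite[Section 3]{HO} that turns a diagram into a grid diagram is local, so we may apply it inside the two squares and keep the connecting arcs.
The corner of a connecting arc is an $X$-marking, because the arc arrives horizontally and leaves vertically.
All other markings lie in the upper left and lower right blocks.
Since every row and column has exactly one $O$-marking, these two blocks have sizes $k\times k$ and $(n-k)\times(n-k)$ for some $0<k<n$.
\end{proof}

\begin{lem}
\label{lem:weight}
For such a diagram, there is a real function $w$ on the set of squares that vanishes on $Q$, is positive on every unmarked square outside $Q$, and has sum zero along each row and each column.
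\end{lem}
\begin{proof}
Form a directed graph whose nodes are the rows and the columns.
Each square outside $Q$ gives a forward arc from its row to its column.
Each marked square also gives a backward arc from its column to its row.

Let $r_0$ and $c_0$ be the row and the column of an $X$-marking in the upper right block.
There is an arc from $r_0$ to every column, from every row to $c_0$, and from $c_0$ to $r_0$.
The $O$-markings give an arc out of every column and an arc into every row.
Hence the graph is strongly connected.
Adding up directed cycles through all the arcs, we obtain a circulation that is positive on every arc.
Define $w$ on a square to be the value on its forward arc minus the value on its backward arc, where a missing arc has value zero.
Conservation at the nodes says that the row and column sums vanish.
\end{proof}

Let $N_m$ be the complex spanned by the states of a planar array of $m$ horizontal and $m$ vertical segments, with differential counting all empty planar rectangles.
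The next lemma is \cite[Proposition 4.2]{Ku}, and we recall the argument.

\begin{lem}
\label{lem:nil}
$N_m$ is acyclic for $m\geq2$.
\end{lem}
\begin{proof}
The complex $N_2$ has two generators joined by one rectangle.
For $m>2$, a rectangle either fixes the point on the leftmost segment or moves it up.
Filtering by the height of this point gives $m$ copies of $N_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Take $g$, $Q$, and $w$ as above.
For a lattice point $q\in[0,n]^2$, let $h(q)$ be the sum of $w$ over the squares to the southwest of $q$.
This function vanishes on the boundary of $[0,n]^2$, so it is well defined on the torus.
Put $\mathcal{A}(\mathbf{x})=\sum_{q\in\mathbf{x}}h(q)$.

The value of $w$ on a square is the sum of $h$ at its southwest and northeast corners minus the sum at its other two corners.
Therefore a rectangle $r$ from $\mathbf{x}$ to $\mathbf{y}$ satisfies
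\[
\mathcal{A}(\mathbf{x})-\mathcal{A}(\mathbf{y})=\sum_{\xi\subset r}w(\xi),
\]
where $\xi$ runs over the squares of $r$.
If $r$ contains no marking, this number is nonnegative, and it is zero exactly when $r\subset Q$.
Thus $\mathcal{A}$ defines a finite filtration of $\widetilde{CF}(g)$, and the associated graded complex counts the empty rectangles contained in $Q$.

The closed block $Q$ meets $k+1$ vertical circles and $n-k+1$ horizontal circles.
So every state has at least
\[
(k+1)+(n-k+1)-n=2
\]
points in the closed block.
The associated graded complex is a direct sum over the possible sets of points outside the closed block, and each summand is isomorphic to $N_m$ for some $m\geq2$.
Lemma \ref{lem:nil} gives $\widetilde{HF}(g)=0$, and \eqref{eq:tilde} finishes the proof.
\end{proof}

\section{The preparations for Theorem \ref{thm:sutured}}
For a balanced sutured manifold, let $\rho(M,\gamma)$ be the largest size of a set of planar components of $R_+(\gamma)$ that omits at least one component of $R_+(\gamma)$ in each component of $M$.
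This number is additive under disjoint union.
Theorem \ref{thm:sutured} is equivalent to the statement that
\begin{equation}
\label{eq:goal}
d(M)\geq2^{\rho(M)}\quad\text{whenever }d(M)>0.
\end{equation}

\subsection{Decompositions}

\begin{lem}
\label{lem:easy}
Let $(M,\gamma)$ be connected and balanced, with $d(M)>0$.
\begin{enumerate}
\item We can write $M=M_1\#\cdots\#M_k\#Y$, where each $M_i$ is balanced and taut and $Y$ is closed.
Moreover,
\[
d(M)\geq2^{k-1}\prod_i d(M_i),\qquad \rho(M)\leq k-1+\sum_i\rho(M_i).
\]
\item If $M$ is taut and $M'$ is obtained by decomposing along a product disk, then $\rho(M')\geq\rho(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal{P}$ be a set realizing $\rho(M)$, and let $F_0\notin\mathcal{P}$ be a component of $R_+(\gamma)$.

(1) Take the prime decomposition and collect the closed summands in $Y$.
Theorem \ref{thm:J} (a), (c) and Remark \ref{rem:J} give everything except the last inequality.
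For that, remove from $\mathcal{P}$ at most one member in each of the $k-1$ summands not containing $F_0$.

(2) The disk cuts one component $F$ of $R_+(\gamma)$ along an arc, and each component of $M'$ contains a piece of $F$.
If $F\notin\mathcal{P}$, keep $\mathcal{P}$.
If $F\in\mathcal{P}$, replace it by one of its pieces lying in the same component of $M'$ as $F_0$.
In either case, the resulting set omits a component of $R_+$ in each component of $M'$.
\end{proof}

Call a nonempty groomed surface \textbf{lean} if it gives a taut decomposition and no nonempty union of its components has null-homologous boundary in $\partial M$.
A lean surface is open.
By Theorem \ref{thm:G} (a), each of its components is lean.

\begin{lem}
\label{lem:lean}
Let $(M,\gamma)$ be connected, balanced, and taut.
\begin{enumerate}
\item If $\alpha\in H_2(M,\partial M)$ and $\partial\alpha\neq0$, then there is a lean surface $S$ with $[\partial S]=\partial\alpha$.
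\item Let $M'$ be the result of decomposing along a lean surface $S$.
Let $\mathcal{P}$ be a set of planar components of $R_+(\gamma)$ all of whose boundary curves have zero algebraic intersection with $\partial S$.
Then $\rho(M')\geq|\mathcal{P}|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Start with the surface of Theorem \ref{thm:G} (a), and discard unions of components with null-homologous boundary as long as possible.

(2) Let $F\in\mathcal{P}$.
Since $S$ is groomed, $S\cap F$ contains no arc.
It contains no closed curve either, because every closed curve in a planar surface separates.
Hence $F$ is a component of $R_+(\gamma')$.

Let $S_+$ be the copy of $S$ that is added to $R_+$.
Suppose that a component $M_0$ of $M'$ misses $S_+$.
The components of $S$ adjacent to $M_0$ form a nonempty surface, and $M_0$ lies on the same side of all of them and on that side only.
So this surface has null-homologous boundary, a contradiction.
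Thus every component of $M'$ contains a component of $R_+(\gamma')$ that meets $S_+$, and this component is not in $\mathcal{P}$.
\end{proof}

\subsection{Filling a suture}
Let $s$ be a suture such that both adjacent components of $R(\gamma)$ have another boundary curve.
Let $M[s]$ be obtained by attaching a 2-handle $D^2\times I$ along the annulus of $s$, with the two disks $D^2\times\partial I$ added to $R_+$ and $R_-$.
It is again balanced.
The following is the usual spectral sequence obtained by forgetting a basepoint.

\begin{lem}
\label{lem:fill}
Suppose that $[s]$ has infinite order in $H_1(M)$.
\begin{enumerate}
\item $d(M[s])\leq d(M)$.
\item If $d(M[s])=0$ and $\sps$ lies in the support of $(M,\gamma)$, then so does $\sps+m\,\mathrm{PD}[s]$ for some integer $m\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take an admissible diagram for $(M,\gamma)$.
Capping off the boundary circle corresponding to $s$ gives a diagram for $M[s]$ with the same generators.
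If a domain from $\mathbf{x}$ to $\mathbf{y}$ has multiplicity $j$ on the cap, then
\[
\sps(\mathbf{x})-\sps(\mathbf{y})=\pm j\,\mathrm{PD}[s]
\]
in $H^2(M,\partial M)$, with a sign independent of the domain.
In particular, periodic domains have multiplicity zero on the cap, so the new diagram is admissible.

It follows that the complex of $M[s]$ splits over the orbits of $\mathbb{Z}\cdot\mathrm{PD}[s]$ in $\mathrm{Spin}^c(M,\gamma)$.
Holomorphic disks have $j\geq0$, and those with $j=0$ give the differential for $M$.
So the summand of the orbit of $\sps$ is filtered, and its graded pieces have homology $SFH(M,\gamma,\sps+m\,\mathrm{PD}[s])$ for $m\in\mathbb{Z}$.
This proves (1).
If exactly one of these groups is nonzero, then the summand has nonzero homology, which proves (2).
\end{proof}

\subsection{Removing an annulus}
The next lemma is a variant of the doubling formula for parallel sutures in \cite{J3}.

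\begin{lem}
\label{lem:annulus}
Let $(M,\gamma)$ be balanced and taut, and suppose that every component of $R(\gamma)$ is planar and is not a disk.
Let $A$ be an annular component whose two neighbors $F_1,F_2$ in $R(\gamma)$ are distinct.
Let $\gamma'$ be obtained by erasing the two sutures adjacent to $A$.
Then $(M,\gamma')$ is balanced and taut, and $d(M,\gamma)\geq2d(M,\gamma')$.
\end{lem}
\begin{proof}
Assume that $A\subset R_+(\gamma)$, the other case being symmetric.
Then $R_+(\gamma')=R_+(\gamma)\setminus A$, while $F_1$, $A$, and $F_2$ merge into a planar component $F$ of $R_-(\gamma')$ with at least two boundary curves.
So $(M,\gamma')$ is balanced, and $R(\gamma')$ has no disk component.

If a surface $T$ represents $[R_+(\gamma')]$ in $H_2(M,\gamma')$, then $T$ together with a push-off of $A$ represents $[R_+(\gamma)]$ and has the same norm as $T$.
Hence $R_+(\gamma')$ is norm minimizing, and it is clearly incompressible.
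The surface $R_-(\gamma')$ is homologous to it and has the same norm.
A compression of $R_-(\gamma')$ would either lower the norm or produce a disk bounded by a suture.
The latter is impossible, because $R_+(\gamma)$ is incompressible and has no disk component.
So $(M,\gamma')$ is taut.

Now let $S$ be a copy of $F$ pushed into $M$, with boundary in $\gamma'$.
Decomposing $(M,\gamma)$ along $S$ gives $(M,\gamma')$ and a manifold $N=F\times I$.
The sutures of $N$ are $\partial F\times\{1/2\}$ and the two erased ones.
Choose arcs in $F_1$ and $F_2$, away from $A$, that cut each of them into an annulus.
Decomposing $N$ along the product disks over these arcs gives a solid torus with four longitudinal sutures.
This is the sutured exterior of an unknot with two vertices, so $d(N)=2$ by \eqref{eq:tilde} and \eqref{eq:HO}.
The surface $S$ is open and misses $R(\gamma)$, so Theorem \ref{thm:J} (d) gives the inequality.
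\end{proof}

\section{The proof of Theorem \ref{thm:sutured}}
We first treat the manifolds that look homologically like graph exteriors.
We then reduce the general case to this one by decompositions that do not decrease $\rho$.

\subsection{Graph-like sutured manifolds}
Let $B(M,\gamma)$ be the bipartite graph whose vertices are the components of $R(\gamma)$ and whose edges are the sutures.
It may be disconnected and may have multiple edges.
A \textbf{flow} is a function from the sutures to $\Q$ whose sum at each vertex is zero.
If we orient all edges from $R_-$ to $R_+$, flows are exactly the rational 1-cycles of $B(M,\gamma)$.
Every class in $H^1(M;\Q)$ defines a flow by evaluation on the sutures.

\begin{dfn}
A balanced sutured manifold is \textbf{graph-like} if all components of $R(\gamma)$ are planar and every flow comes from a class in $H^1(M;\Q)$.
A bipartite graph is \textbf{positive} if its edges can be given positive weights whose sum at each vertex is $1$.
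\end{dfn}

Three operations preserve the graph-like property.
For the passage to a summand in Lemma \ref{lem:easy} (1), extend a flow by zero and restrict the resulting class.
For filling a suture $s$, extend a flow by zero on $s$, and note that the resulting class extends over the 2-handle.
For the operation in Lemma \ref{lem:annulus}, note that a flow extends uniquely over the two erased sutures.

\begin{lem}
\label{lem:half}
Let $(M,\gamma)$ be balanced and not graph-like.
Then there is a class $\alpha\in H_2(M,\partial M)$ with $\partial\alpha\neq0$ that has zero intersection with every suture.
\end{lem}
\begin{proof}
Let $g_\partial$ be the total genus of $\partial M$.
The image $L$ of $H^1(M;\Q)$ in $H^1(\partial M;\Q)$ has dimension $g_\partial$.
If there is no such $\alpha$, then by duality $L$ injects into the space of flows, which has dimension $b_1(B(M,\gamma))$.
On the other hand,
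\[
g_\partial=b_1(B(M,\gamma))+\sum_{F}\mathrm{genus}(F),
\]
where $F$ runs over the components of $R(\gamma)$.
So every $F$ is planar and $L$ maps onto the space of flows, a contradiction.
\end{proof}

\begin{prop}
\label{prop:graphlike}
Fix $d_0\geq1$, and assume \eqref{eq:goal} for all balanced sutured manifolds with $d<d_0$.
Let $(M,\gamma)$ be connected and graph-like with $0<d(M)\leq d_0$, and let $p$ be the number of components of $R_+(\gamma)$.
Then $d(M)\geq2^{p-1}$.
If $B(M,\gamma)$ is not positive, then $d(M)\geq2^p$.
\end{prop}
\begin{proof}
We induct on the number of sutures, and we write $B=B(M,\gamma)$.
In Lemma \ref{lem:easy} (1), the summands $M_i$ are graph-like, have no more sutures than $M$, and satisfy $d(M_i)\leq d_0$.
The graph $B$ is the disjoint union of their graphs, so it is positive if they all are.
Thus both inequalities for $M$ follow from those for the $M_i$, and we may assume that $M$ is taut.

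\smallskip
\noindent\textbf{Case 1.} \emph{Some vertex of $B$ has degree one.}
Then $R(\gamma)$ has a disk component.
By incompressibility its neighbor is also a disk, and by irreducibility $M$ is a ball with one suture.
So $p=1$ and $B$ is positive, and there is nothing to prove.

From now on, all degrees are at least two.

\smallskip
\noindent\textbf{Case 2.} \emph{Some vertex $A$ of degree two has distinct neighbors $F_1,F_2$.}
Lemma \ref{lem:annulus} gives a graph-like manifold $(M,\gamma')$ with fewer sutures and $0<2d(M,\gamma')\leq d(M,\gamma)$.
The surface $R_+(\gamma')$ has $p-1$ components, whether $A$ lies in $R_+$ or in $R_-$.
By induction, it remains to check that $B$ is positive if $B(M,\gamma')$ is.

Given weights on $B(M,\gamma')$, let $t_i$ be the total weight of the remaining edges at $F_i$.
Then $t_1,t_2>0$ and $t_1+t_2=1$.
Give the edge joining $A$ to $F_i$ the weight $1-t_i$.

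\smallskip
\noindent\textbf{Case 3.} \emph{Some suture $s$ lies on a cycle of $B$ and has $d(M[s])>0$.}
Some flow is nonzero on $s$, so $[s]$ has infinite order in $H_1(M)$.
By Lemma \ref{lem:fill} (1), $d(M)\geq d(M[s])$.
The manifold $M[s]$ is graph-like, has fewer sutures, and has the same $p$.
By induction, it remains to check that $B$ is positive if $B-s$ is.

Give $s$ the weight zero.
Then add and subtract a small positive number alternately along a cycle through $s$, starting with an addition at $s$.
This is possible because the cycle has even length.

\smallskip
\noindent\textbf{Case 4.} \emph{None of the above.}
We will show that $d(M)\geq2^p$.
First we find a connected subgraph $H\subset B$ that has $a\geq1$ vertices in $R_+$ and satisfies $b_1(H)\geq a$.

If some vertex has degree two, then its two edges go to the same neighbor.
We let $H$ be this cycle of length two.

Otherwise all degrees are at least three.
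Delete all bridges of $B$.
The resulting components, joined by the bridges, form a forest, so one component $H$ is incident with at most one bridge.
Suppose that $H$ has $a$ vertices in $R_+$ and $b$ vertices in $R_-$.
Counting edges from either side shows that $H$ has at least $3\max(a,b)-1$ edges.
In particular, it has an edge, so $a\geq1$.
Moreover,
\[
b_1(H)\geq 3\max(a,b)-1-(a+b)+1\geq a.
\]

Choose edges $s_1,\dots,s_a$ of $H$ outside a spanning tree of $H$.
Each $s_i$ lies on a cycle, so $[s_i]$ has infinite order.
Since we are not in Case 3, we have $d(M[s_i])=0$.

For each $\epsilon\in\{\pm1\}^a$, there is a flow supported on $H$ with the value $\epsilon_i$ on $s_i$ for all $i$.
A positive multiple of it comes from a class in $H^1(M;\mathbb{Z})\cong H_2(M,\partial M)$.
By Lemma \ref{lem:lean} (1), there is therefore a lean surface $S_\epsilon$ such that
\begin{itemize}
\item $\langle\mathrm{PD}[s_i],[S_\epsilon]\rangle$ is nonzero and has the sign $\epsilon_i$, for all $i$, and
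\item $S_\epsilon$ has zero algebraic intersection with every suture not in $H$.
\end{itemize}
Let $M_\epsilon$ be the result of decomposing along $S_\epsilon$.
It is taut, so $d(M_\epsilon)>0$.
Applying Lemma \ref{lem:lean} (2) to the components of $R_+(\gamma)$ not in $H$, we obtain
\begin{equation}
\label{eq:rho}
\rho(M_\epsilon)\geq p-a.
\end{equation}

We claim that the sets $O_{S_\epsilon}$ meet the support of $(M,\gamma)$ in pairwise disjoint subsets.
Suppose that $\sps$ lies in the support and in $O_{S_\epsilon}\cap O_{S_{\epsilon'}}$, where $\epsilon_i\neq\epsilon'_i$.
By Lemma \ref{lem:fill} (2), $\sps+m\,\mathrm{PD}[s_i]$ lies in the support for some $m\neq0$.
The adjunction inequality in Theorem \ref{thm:J} (d), applied to both surfaces, gives $m\epsilon_i\geq0$ and $m\epsilon'_i\geq0$.
This contradiction proves the claim.

Theorem \ref{thm:J} (d) now gives $d(M)\geq\sum_\epsilon d(M_\epsilon)$.
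There are at least two terms and all are positive, so $d(M_\epsilon)<d_0$ for every $\epsilon$.
Hence \eqref{eq:goal} holds for $M_\epsilon$, and \eqref{eq:rho} yields
\[
d(M)\geq\sum_{\epsilon}2^{\rho(M_\epsilon)}\geq2^a\cdot2^{p-a}=2^p.\qedhere
\]
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{thm:sutured}]
We prove \eqref{eq:goal} by induction on $d$.
Fix $d_0\geq1$ and assume it for $d<d_0$.
By Lemma \ref{lem:easy} (1) and the behavior of $d$ and $\rho$ under disjoint union, it suffices to treat connected taut manifolds with $d(M)\leq d_0$.
For these we use a second induction, on the complexity of Theorem \ref{thm:G} (b).

Decompose along essential product disks until none is left.
This preserves $d$, does not decrease $\rho$ by Lemma \ref{lem:easy} (2), and produces taut components of no larger complexity.
Treating these components one at a time, we may assume that $M$ has no essential product disk.

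If $M$ is graph-like, then Proposition \ref{prop:graphlike} gives $d(M)\geq2^{p-1}=2^{\rho(M)}$.

Otherwise, Lemmas \ref{lem:half} and \ref{lem:lean} (1) give a lean surface that has zero algebraic intersection with every suture.
Being groomed, it crosses no suture.
Let $S$ be one of its components.
Then $S$ is connected, lean, and well groomed, and $[\partial S]\neq0$.
The result $M'$ of decomposing along $S$ is connected and taut, and it has smaller complexity than $M$.
Theorem \ref{thm:J} (d) gives $d(M')\leq d(M)$.
Lemma \ref{lem:lean} (2), applied to all planar components of $R_+(\gamma)$, gives $\rho(M')\geq\rho(M)$.
By the second induction,
\[
d(M)\geq d(M')\geq2^{\rho(M')}\geq2^{\rho(M)}.\qedhere
\]
\end{proof}

In particular, the assumption in the first sentence of Proposition \ref{prop:graphlike} holds for every $d_0$.

\section{The proof of Theorem \ref{thm:main} (2) and (3)}

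\begin{prop}
\label{prop:taut}
Suppose that $f$ is non-split, has at least one edge, and has no one-way sphere.
Then $(E(f),\gamma(f))$ is taut.
\end{prop}
\begin{proof}
Since $f$ is non-split, $E(f)$ is irreducible and $f$ has no isolated vertex.
It has no sink or source either, so $R_\pm$ has no disk component.
If $f$ has $\ell$ edges, then $\chi(R_\pm)=V-\ell$ and $x(R_\pm)=\ell-V$.

Let $T\subset E(f)$ be an open, oriented, properly embedded surface whose oriented boundary is the union of the sutures.
We claim that
\begin{equation}
\label{eq:chi}
\chi(T)\leq V-\ell.
\end{equation}
Cap off $T$ with the meridian disks of the edges and the disks at the vertices.
This gives a closed embedded surface $\overline{T}\subset S^3$ with $\chi(\overline{T})=\chi(T)+V+\ell$.
At most $V$ components of $\overline{T}$ contain a vertex, and each of them has Euler characteristic at most $2$.

Any other component meets $f$ only in the centers of its meridian disks, and it has at least one such disk.
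These intersections all have the same sign, because the sutures of the edges are all oriented in the same way relative to the directions of the edges.
As $f$ has no one-way sphere, this component is not a sphere, and its Euler characteristic is at most $0$.
Hence $\chi(\overline{T})\leq2V$, which is \eqref{eq:chi}.

A compression of the planar surface $R_\pm$ would give such a surface $T$ with $\chi(T)=V-\ell+2$.
So $R_\pm$ is incompressible.

Finally, take any surface representing $[R_\pm]$ in $H_2(E(f),\gamma(f))$.
Cap off its boundary curves that are inessential in $\gamma(f)$, join adjacent oppositely oriented boundary curves by annuli, and discard closed components.
These operations do not increase the norm, and they produce a surface $T$ as above.
By \eqref{eq:chi}, $x(T)\geq-\chi(T)\geq x(R_\pm)$.
So $R_\pm$ is norm minimizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2) and (3)]
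We induct on $V$.
Suppose first that $f=f_1\sqcup f_2$ is split.
A one-way sphere for $f_1$ would give one for $f$, since a ball containing $f_2$ can be shrunk away from it by an isotopy fixing $f_1$.
The same is true with the roles exchanged.
So both bounds follow from \eqref{eq:split} and the inductive hypothesis.
A single vertex without edges has $\dim\HF=1$.

We may therefore assume that Proposition \ref{prop:taut} applies.
By \eqref{eq:HO} and Theorem \ref{thm:J} (a), we have $\dim\HF(f)=d(E(f))>0$.
The surface $R_+$ consists of $V$ planar components, so Theorem \ref{thm:sutured} gives (2).

The graph $B=B(E(f),\gamma(f))$ is obtained from $f$ by stretching each vertex into a short edge that crosses its disk.
In this way $B$ is embedded in $S^3$, and the sutures are the meridians of its edges.
An integral flow is a 1-cycle in $B$, and linking number with this cycle is a class in $H^1(E(f))$ that realizes the flow.
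Hence $E(f)$ is graph-like.

Suppose that $\dim\HF(f)<2^V$.
Then $B$ is positive by Proposition \ref{prop:graphlike}.
Let $t_v$ be the weight of the short edge at a vertex $v$.
The incoming edges of $f$ at $v$ have total weight $1-t_v$, and so do the outgoing edges.
Thus the weights form a positive circulation on $f$.
Such a circulation is a positive combination of directed cycles, so every edge of $f$ lies on a directed cycle.
This proves (3).
\end{proof}

\section{Applications and examples}

\begin{cor}
Let $G$ be a finite directed graph.
Every transverse embedding of $G$ has nontrivial $\HF$ if and only if every edge of $G$ lies on a directed cycle.
\end{cor}
\begin{proof}
A directed cycle that meets a sphere crosses it in both directions.
So if every edge lies on a directed cycle, no embedding has a one-way sphere.

Conversely, suppose that an edge from $u$ to $v$ lies on no directed cycle.
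Put the vertices reachable from $v$ inside a ball, and put all other vertices, including $u$, outside it.
Embed the edges so that each crosses the boundary of the ball at most once.
This boundary is a one-way sphere.
\end{proof}

For handcuff graphs, Kubota's sufficient condition for vanishing is also necessary.

\begin{cor}
Let $f$ be a spatial handcuff graph.
If $f$ has a cut edge as a spatial graph, then $\HF(f)=0$.
Otherwise $\dim\HF(f)\geq4$.
\end{cor}
\begin{proof}
A one-way sphere misses the two loops, so it meets the connecting edge exactly once.
That edge lies on no directed cycle.
Now apply Theorem \ref{thm:main} (1) and (3).
\end{proof}

\begin{cor}
Let $f$ have no sink, source, or isolated vertex.
The minus version $HFG^-(f)$ of \cite{HO} is zero if and only if $f$ has a one-way sphere.
\end{cor}
\begin{proof}
The minus complex is a finitely generated free graded complex over the ring $\F[U_1,\dots,U_n]$, and each $U_i$ has Maslov degree $-2$.
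By the graded Nakayama lemma, it is acyclic if and only if its quotient by all the $U_i$ is acyclic.
This quotient is $\widetilde{CF}(g)$.
\end{proof}

\begin{ex}
Take the planar graph with two vertices, a loop at each vertex, and two parallel edges from the first vertex to the second, with each loop bounding a face.
It has no sink, source, or cut edge, and it has a nowhere zero balanced coloring.
Nevertheless its grid homology is trivial, because a sphere separating the two loops can be chosen to be one-way.
So the three conditions of \cite[Theorem 1.4]{Ku} do not account for all vanishing.
\end{ex}

\begin{ex}
\label{ex:sharp}
Adding a vertex in the interior of an edge amounts to starring an $O$-marking in a suitable diagram.
By \eqref{eq:tilde}, this doubles $\dim\HF$.
An unknotted directed cycle with $V$ vertices therefore has $\dim\HF=2^{V-1}$, so Theorem \ref{thm:main} (2) is sharp.

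The handcuff graph given by the diagram $g_2$ in \cite[Section 9]{Ku} has $\dim\HF=4$.
Adding $V-2$ vertices to it gives a graph with $\dim\HF=2^V$ in which some edge lies on no directed cycle.
So Theorem \ref{thm:main} (3) is sharp for every $V\geq2$.
\end{ex}

\begin{rem}
We do not know a proof of Theorem \ref{thm:main} (2) and (3) that uses only grid diagrams.
We also do not know whether the bound $2^{p-1}$ in Theorem \ref{thm:sutured} remains true when $p$ counts all components of $R_+(\gamma)$, planar or not.
\end{rem}

\end{document}
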